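\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Hp}{\mathcal{H}_p}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\MS}{\mathrm{MS}}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
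\DeclareMathOperator{\red}{red}

\begin{document}
\title[Higher weight rigid cocycles by averaging]{Higher Weight Rigid Meromorphic Cocycles by Averaging on the Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hassan's $p$-adic higher Green's functions rest on a classification theorem: the poles of a higher weight rigid meromorphic modular symbol are described by a real quadratic divisor, and every such divisor occurs. His construction passes through boundary measures over a quadratic extension of $\Q_p$ and the Schneider--Teitelbaum lift.

We give a short proof that uses neither. Averaging the divisor over neighbouring vertices of the Bruhat--Tits tree splits it into divisors of rational functions, and the required symbol is the sum of these functions. Inert and ramified points are treated together, and the construction yields the normalized cocycle by an explicit limit formula.
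\end{abstract}
\maketitle
\tableofcontents

\section*{Notation}
\noindent
\begin{tabular}{p{2.8cm}p{10.6cm}}
$p$, $k$, $n$ & a prime, an even integer $k\geq 4$, and $n=k-2$\\
$\Gamma$ & $\SL_2(\Z[1/p])$\\
$K$ & the unramified extension of $\Q_p$ of degree two\\
$\Hp$, $\cT$ & $\C_p\smallsetminus\Q_p$ and the Bruhat--Tits tree of $\Q_p$\\
$P_n(\Lambda)$, $P_n$ & polynomials in $T$ of degree $\leq n$ over $\Lambda$, and over $\C_p$\\
$\cM(k)$ & rigid meromorphic functions on $\Hp$, in weight $k$\\
$\cM(k;K)$ & those whose poles lie in $K$ and have order at most $k$\\
$\cR$ & the rational functions of Definition \ref{def:R}\\
$A$ & the average over neighbouring vertices (Definition \ref{def:family})\\
$\Div_{k,\cD}$ & the symbol attached to an RM-divisor (Definition \ref{def:RM})
\end{tabular}

\section{Introduction}

\noindent\textbf{Rigid Meromorphic Cocycles.}
Darmon and Vonk \cite{DV} attach to each real quadratic point (RM-point) $\tau\in\Hp$ a cocycle of $\Gamma$ whose special values behave like differences of singular moduli. Its logarithmic derivative is the weight two modular symbol
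\[
\{r,s\}\longmapsto\sum_{w\in\Gamma\tau}\frac{\delta_w\{r,s\}}{z-w},\qquad r,s\in\PP^1(\Q),
\]
where $\delta_w\{r,s\}$ is the signed intersection number of the hyperbolic geodesics $(w,\overline w)$ and $(r,s)$. Negrini \cite{Neg} obtained symbols of weight $k$ on replacing $(z-w)^{-1}$ by $q_w^{-k/2}$, where
\[
q_w(z)=\frac{(z-w)(z-\overline w)}{w-\overline w}.
\]
Her series have poles on the orbits of both $\tau$ and $\overline\tau$. To separate the two orbits one would like to keep only the principal part of $q_w^{-k/2}$ at $w$, but the resulting series need not converge.

\medskip
\noindent\textbf{The Classification in Higher Weight.}
Hassan \cite{Has} overcame this difficulty, and used the resulting cocycles to define $p$-adic higher Green's functions. The divisor of $f\in\cM(k)$ records the residues of $f(z)(T-z)^n\,dz$, which are polynomials in $T$. In these terms the classification reads as follows. The full statement is Theorem \ref{thm:main}.

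\begin{theorem}\label{thm:intro}
The divisors of the elements of $\MS^\Gamma(\cM(k))$ are exactly the finite $\C_p$-linear combinations of the symbols
\[
\{r,s\}\longmapsto\sum_{w\in\Gamma\tau}\delta_w\{r,s\}\,(w)\otimes q_w(T)^{n/2},\qquad \tau\text{ an RM-point}.
\]
\end{theorem}

For points $\tau$ with $p$ inert in $\Q(\tau)$ this is \cite[Theorem 3.30]{Has}. The ramified case is deferred there to the thesis \cite{HasThesis}. We have not been able to consult the proofs in the thesis, so our comparisons are with \cite{Has}. We claim novelty only for the proof and the formula it gives.

The existence proof in \cite{Has} encodes the divisor as an integral function on the edges of the tree of $K$. This function is made harmonic using the surjectivity of a corestriction map from level $p$. The theorem of Amice--V\'elu, Vishik and Schneider--Teitelbaum turns it into an analytic function on $\C_p\smallsetminus K$, which is then continued meromorphically to $\Hp$. The converse is deduced from a lemma of Choie and Zagier \cite{CZ}.

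\medskip
\noindent\textbf{Main Construction: Averaging on the Tree.}
Cut the prescribed divisor into finite pieces $E_v$, one for each vertex $v$ of $\cT$. If every piece had degree zero, it would be the divisor of a rational function of weight $k$, and the sum of these functions would converge. In general the degrees are not zero, but we are free to cut the divisor differently. Replacing $E_v$ by the average $(AE)_v$ of the neighbouring pieces leaves $\sum_vE_v$ unchanged, and so does applying any polynomial $h(A)$ with $h(1)=1$.

The degrees lie in a finite-dimensional space on which $A$ does not have the eigenvalue $1$. Let $h$ be the characteristic polynomial of $A$ on this space, scaled so that $h(1)=1$. Then each $(h(A)E)_v$ has degree zero, so it is the divisor of a rational function $R_v$, and
\[
J=\sum_vR_v
\]
is the required symbol. Apart from the basic geometry of $\Hp$ and $\cT$, the only result quoted in the proof is the Eichler--Shimura isomorphism for $\SL_2(\Z)$. The converse is proved directly. Section \ref{sec:complements}, which is not needed for the theorem, shows that $J$ satisfies the normalization of \cite{Has} and gives a limit formula for it.

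\medskip
\noindent\textbf{Related Ideas.}
Killing an obstruction with a polynomial in a Hecke operator is the device of Manin and Drinfeld \cite{Man,Dri}. Hecke operators away from $p$ are applied to obstructions for rigid meromorphic cocycles in \cite{Geh}. Those operators change the divisor, whereas the operator at $p$ changes only its decomposition. Our convergence estimate is the usual one for $p$-adic Poincar\'e series; for series of this kind see \cite{Neg} and, on Shimura curves, \cite{BH}. The maximum principle in Proposition \ref{prop:h} is a classical way to bound Hecke eigenvalues.

The description of the poles goes back to the work of Knopp \cite{Kno}, Ash \cite{Ash} and Choie--Zagier \cite{CZ} on rational period functions, and was carried over to $\Hp$ in \cite{DV,Geh,Neg}. Our proof of that half is a version of this argument, phrased with Conway's river \cite{Con}.

\section{Rational functions on the $p$-adic upper half-plane}

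This section contains the analysis that we need, namely one inequality and partial fractions. For an even integer $j$ and an invertible matrix $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, put
\[
(f|_j\gamma)(z)=\det(\gamma)^{j/2}(cz+d)^{-j}f(\gamma z).
\]
Scalar matrices act trivially. Unless indicated otherwise, $j=k$ on functions of $z$ and $j=-n$ on $P_n$. We write $\|z\|=\max(1,|z|)$, and $\|\gamma\|$ for the largest $p$-adic absolute value of an entry of $\gamma$. Note that $\|\gamma^{-1}\|=\|\gamma\|$ for $\gamma\in\Gamma$.

\subsection{The tree and the affinoids}
We use the following standard facts; see \cite{DT} for background. The tree $\cT$ is $(p+1)$-regular, and its vertices are the homothety classes of lattices in $\Q_p^2$. The \emph{level} $\ell(v)$ of a vertex is its distance from $v_0=[\Z_p^2]$. By elementary divisors, $p^{\ell(\gamma v_0)}=\|\gamma\|^2$ for $\gamma\in\Gamma$. The vertices of even level form the $\Gamma$-orbit of $v_0$, and those of odd level form the orbit of $v_1=\mathrm{diag}(1,p)v_0$. The stabilizer $\Gamma_{v_0}$ is $\SL_2(\Z)$, and $\Gamma_{v_1}$ is its conjugate by $\mathrm{diag}(1,p)$.

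The reduction map $\red$ sends each point of $\Hp$ to a vertex or an edge, and is $\Gamma$-equivariant. The preimage of the ball of radius $l$ about $v_0$ is the affinoid
\begin{equation}\label{eq:affinoid}
\Hp^{\leq l}=\bigl\{z\in\C_p:\ |cz+d|\geq p^{-l}\max(|c|,|d|)\,\|z\|\ \text{ for all }c,d\in\Q_p\bigr\}.
\end{equation}
These sets are open in $\C_p$, are stable under $\SL_2(\Z)$, and cover $\Hp$ admissibly. Let $\nu(w)$ be $\red(w)$ if this is a vertex, and the even endpoint of $\red(w)$ otherwise. The map $\nu$ is $\Gamma$-equivariant. Moving $\nu(w)$ to $v_0$ or $v_1$ shows that every $\Gamma$-orbit meets $\Hp^{\leq1}$.

\begin{lemma}\label{lem:escape}
Let $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma$ and $z\in\Hp^{\leq l}$. Then
\begin{equation}\label{eq:growth}
|cz+d|\,\|\gamma z\|\geq p^{-l}\|\gamma\|\,\|z\|.
\end{equation}
If also $\gamma z\in\Hp^{\leq l}$, then $\|\gamma\|\leq p^l$.
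\end{lemma}

\begin{proof}
The left side of \eqref{eq:growth} is $\max(|az+b|,|cz+d|)$, so it suffices to apply \eqref{eq:affinoid} to the two rows of $\gamma$. If $\gamma z\in\Hp^{\leq l}$, the same inequality for $\gamma^{-1}$ and $\gamma z$ reads $|cz+d|^{-1}\|z\|\geq p^{-l}\|\gamma\|\,\|\gamma z\|$. The product of the two inequalities gives $1\geq p^{-2l}\|\gamma\|^2$.
\end{proof}

\subsection{Divisors}
A function is \emph{rigid meromorphic} if on each $\Hp^{\leq l}$ it is the sum of a rigid analytic function and a rational function.

\begin{remark}
These functions form the fraction field of the ring of rigid analytic functions on $\Hp$, which is the definition in \cite{Has}. To find a global denominator, list the poles $w$ with multiplicity, and let $t_w$ be $z-w$ if $|w|\leq1$ and $z/w-1$ otherwise. Each affinoid contains finitely many poles, so there are non-zero $t'_w\in\Q_p+\Q_pz$ with $t_w-t'_w\to0$. By \eqref{eq:affinoid}, the product $\prod t_w/t'_w$ converges to a non-zero analytic function, and it clears the poles.
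\end{remark}

\begin{definition}
Let $\mathbf D^\dagger$ be the space of formal sums $\sum_{w\in\Hp}(w)\otimes Q_w$, with $Q_w\in P_n$, having finitely many non-zero terms in each $\Hp^{\leq l}$. The action of $\Gamma$ is $((w)\otimes Q)|\gamma=(\gamma^{-1}w)\otimes(Q|\gamma)$. Let $\mathbf D$ be the submodule of finite sums, and let $\deg:\mathbf D\to P_n$ send such a sum to $\sum Q_w$. For $f\in\cM(k)$ put
\[
\Res_w(f)=\res_{z=w}f(z)(T-z)^n\,dz,\qquad \Div(f)=\sum_{w\in\Hp}(w)\otimes\Res_w(f)\in\mathbf D^\dagger.
\]
\end{definition}

The identity $\gamma T-\gamma z=\det(\gamma)(T-z)/((cT+d)(cz+d))$ gives
\begin{equation}\label{eq:change}
(f|\gamma)(z)\,(T-z)^n\,dz=f(\gamma z)\,\bigl((T-\gamma z)^n|\gamma\bigr)\,d(\gamma z)
\end{equation}
for every invertible $\gamma$, where the slash on the right acts on $T$. Hence $\Res_w(f|\gamma)=\Res_{\gamma w}(f)|\gamma$, and $\Div$ is $\Gamma$-equivariant.

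\subsection{Rational functions}

\begin{definition}\label{def:R}
Let $\cR$ be the space of $f\in\C_p(z)$ that are $O(z^{-k})$ at $\infty$, and whose poles lie in $\Hp$ and have order less than $k$.
\end{definition}

Equivalently, $f(z)(dz)^{k/2}$ is regular on $\PP^1(\Q_p)$ and has poles of order less than $k$. Thus $\cR$ is stable under $\Gamma$.

\begin{lemma}\label{lem:partial}
The map $\Div$ is a $\Gamma$-equivariant isomorphism from $\cR$ onto the kernel of $\deg:\mathbf D\to P_n$.
\end{lemma}

\begin{proof}
For $0\leq j\leq n$ we have $\Res_w\bigl((z-w)^{-j-1}\bigr)=(-1)^j\binom nj(T-w)^{n-j}$, and these polynomials form a basis of $P_n$. So each $D\in\mathbf D$ is the divisor of a unique rational function $f$ which vanishes at $\infty$ and whose poles lie in $\Hp$ and have order less than $k$. Write $f=\sum_{j\geq0}b_jz^{-j-1}$ near $\infty$. By the residue theorem,
\[
\deg D=\sum_{j=0}^n(-1)^j\binom nj b_jT^{n-j}.
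\]
This vanishes exactly when $f=O(z^{-k})$.
\end{proof}

\begin{lemma}\label{lem:decay}
Suppose that the poles of $f\in\cR$ lie in $\Hp^{\leq l}$. There is a constant $C$ such that, for all $\gamma\in\Gamma$ with $\|\gamma\|>p^l$, the function $f|\gamma$ is regular on $\Hp^{\leq l}$ and bounded there by $C\|\gamma\|^{-k}$.
\end{lemma}

\begin{proof}
The set $\Hp^{\leq l}$ contains a disc about each pole, and $f=O(z^{-k})$ at $\infty$. Hence there is a constant $C_0$ with $|f(x)|\leq C_0\|x\|^{-k}$ for all $x\notin\Hp^{\leq l}$. If $z\in\Hp^{\leq l}$, Lemma \ref{lem:escape} allows us to take $x=\gamma z$, and gives
\[
|(f|\gamma)(z)|\leq C_0\bigl(|cz+d|\,\|\gamma z\|\bigr)^{-k}\leq C_0\,p^{lk}\|\gamma\|^{-k}.\qedhere
\]
\end{proof}

\section{Classification of Higher Weight Cocycles}

We first show that equivariant families of rational functions can be summed. We then find the polynomial $h$, recall the RM-divisors, and prove the theorem.

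\subsection{Modular symbols and families}
A \emph{modular symbol} with values in a right $\Gamma$-module $M$ is a map $\phi:\PP^1(\Q)^2\to M$ satisfying $\phi\{r,s\}+\phi\{s,t\}=\phi\{r,t\}$. Matrices act by $(\phi|\gamma)\{r,s\}=\phi\{\gamma r,\gamma s\}|\gamma$, and $\MS^G(M)$ is the group of symbols fixed by $G$. By the Euclidean algorithm, any two cusps are joined by a finite chain of \emph{Farey edges} $(\gamma0,\gamma\infty)$ with $\gamma\in\SL_2(\Z)$.

\begin{definition}\label{def:family}
A \emph{family} with values in $M$ is a collection $F=(F_v)$ of $M$-valued modular symbols, indexed by the vertices of $\cT$, such that $F_v|\gamma=F_{\gamma^{-1}v}$ for all $\gamma\in\Gamma$. Its \emph{average} is the family
\[
(AF)_v=\frac1{p+1}\sum_{u\sim v}F_u,
\]
where $u$ runs over the neighbours of $v$.
\end{definition}

\begin{lemma}\label{lem:euclid}
Let $F$ be a family, and let $v\in\Gamma v_i$ with $i\in\{0,1\}$. For all $r,s$ there are $\gamma_1,\dots,\gamma_N\in\Gamma$, independent of $F$, such that $\gamma_jv=v_i$ and
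\[
F_v\{r,s\}=\sum_jF_{v_i}\{0,\infty\}|\gamma_j.
\]
\end{lemma}

\begin{proof}
Choose $g\in\Gamma$ with $gv=v_i$, so that $F_v\{r,s\}=F_{v_i}\{gr,gs\}|g$. Join $gr$ to $gs$ by a chain of pairs $(\beta_j0,\beta_j\infty)$ with $\beta_j\in\Gamma_{v_i}$. This is possible for $i=1$ as well as for $i=0$, because $\mathrm{diag}(1,p)$ fixes $0$ and $\infty$. Now take $\gamma_j=\beta_j^{-1}g$.
\end{proof}

\begin{proposition}\label{prop:sum}
If $R$ is a family with values in $\cR$, then $J=\sum_vR_v$ converges to an element of $\MS^\Gamma(\cM(k))$, and $\Div(J)=\sum_v\Div(R_v)$.
\end{proposition}

\begin{proof}
Take any $l$ so large that $\Hp^{\leq l}$ contains the poles of $R_{v_0}\{0,\infty\}$ and $R_{v_1}\{0,\infty\}$. If $\gamma v=v_i$, then $\ell(v)\leq\ell(\gamma^{-1}v_0)+1$, so $\|\gamma\|\geq p^{(\ell(v)-1)/2}$. Suppose that $\ell(v)>2l+1$. By Lemmas \ref{lem:euclid} and \ref{lem:decay} and the ultrametric inequality, $R_v\{r,s\}$ is regular on $\Hp^{\leq l}$, and its supremum there is $O(p^{-k\ell(v)/2})$.

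Thus, apart from finitely many rational terms, the series converges uniformly on $\Hp^{\leq l}$, in any order, to an analytic function. This shows that $J\{r,s\}$ is meromorphic with the stated divisor. The symbol $J$ is invariant because $\Gamma$ permutes the $R_v$.
\end{proof}

\subsection{The averaging operator}
Let $S_k$ be the space of cusp forms of weight $k$ on $\SL_2(\Z)$. For coprime integers $a,c$ put $e(a/c)=(cT-a)^n$, so that $e(\gamma r)|\gamma=e(r)$ for $\gamma\in\SL_2(\Z)$. Define
\[
\phi_f\{r,s\}=\int_r^sf(z)(T-z)^n\,dz\quad(f\in S_k),\qquad \phi_{\mathrm{Eis}}\{r,s\}=e(s)-e(r).
\]

\begin{theorem}[Eichler--Shimura; see {\cite[\S1.1]{KZ}}]\label{thm:ES}
Every element of $\MS^{\SL_2(\Z)}(P_n(\C))$ can be written as $\phi_f+\overline{\phi_g}+c\,\phi_{\mathrm{Eis}}$ for unique $f,g\in S_k$ and $c\in\C$.
\end{theorem}

Evaluation at $\{0,\infty\}$ turns this into the usual statement about period polynomials, with $\phi_{\mathrm{Eis}}$ corresponding to $1-T^n$.

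\begin{proposition}\label{prop:h}
There is a polynomial $h\in\Q[X]$ with $h(1)=1$ such that $h(A)\psi=0$ for every family $\psi$ with values in $P_n$.
\end{proposition}

\begin{proof}
For a field $\Lambda\supset\Q$, let $\cW(\Lambda)$ be the space of families with values in $P_n(\Lambda)$. By Lemma \ref{lem:euclid}, a family is determined by the two polynomials $\psi_{v_i}\{0,\infty\}$, and the conditions on these are linear equations over $\Q$. So $\cW(\Q)$ is finite-dimensional and $\cW(\Lambda)=\cW(\Q)\otimes\Lambda$. It suffices to show that $1$ is not an eigenvalue of $A$ on $\cW(\C)$. By Cayley--Hamilton, we can then take for $h$ a scalar multiple of the characteristic polynomial.

Let $\sT=\sum\alpha$ be the Hecke operator at $p$, where $\alpha$ runs over $\left(\begin{smallmatrix}p&0\\0&1\end{smallmatrix}\right)$ and the matrices $\left(\begin{smallmatrix}1&j\\0&p\end{smallmatrix}\right)$ with $0\leq j<p$. The walks of length two from $v_0$ end at the vertices $(\alpha\alpha')^{-1}v_0$, and $p^{-1}\alpha\alpha'\in\Gamma$. So if $A\psi=\psi$, then
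\[
\psi_{v_0}|\sT^2=(p+1)^2(A^2\psi)_{v_0}=(p+1)^2\psi_{v_0}.
\]
Write $\psi_{v_0}=\phi_f+\overline{\phi_g}+c\,\phi_{\mathrm{Eis}}$. By \eqref{eq:change} we have $\phi_f|\sT=\phi_{f|\sT}$. The function $r\mapsto\sum_\alpha e(\alpha r)|\alpha$ is $\SL_2(\Z)$-equivariant, so it is determined by its value at $\infty$, which is
\[
\lambda=\sum_\alpha1|_{-n}\alpha=p^{k/2}+p^{1-k/2}>p+1.
\]
Hence $\phi_{\mathrm{Eis}}|\sT=\lambda\phi_{\mathrm{Eis}}$. By uniqueness in Theorem \ref{thm:ES}, we get $c=0$ and $f|\sT^2=(p+1)^2f$, and the same equation holds for $g$.

The function $\mu(z)=\mathrm{Im}(z)^{k/2}|f(z)|$ is $\SL_2(\Z)$-invariant and tends to $0$ as $\mathrm{Im}(z)\to\infty$, so it attains a maximum at some $z_0$. The equation for $f$ shows that $\mu(z_0)$ is at most the mean of the numbers $\mu(\alpha\alpha'z_0)$. All of them therefore equal the maximum, and one of them is $\mu(p^2z_0)$. Iterating, $\mu(z_0)=\mu(p^{2j}z_0)\to0$. Thus $f=0$, and likewise $g=0$.

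So $\psi_{v_0}=0$, and $\psi$ vanishes at all even vertices. Since $\psi=A\psi$, it also vanishes at the odd ones.
\end{proof}

\subsection{RM-divisors}
Fix embeddings of $\overline\Q$ in $\C$ and in $\C_p$. A point $w\in\Hp$ is an \emph{RM-point} if $\Q(w)$ is real quadratic, and it is \emph{inert} if $p$ is inert in $\Q(w)$. The intersection number $\delta_w\{r,s\}=(w,\overline w)\cdot(r,s)\in\{0,\pm1\}$ is a modular symbol. For $\gamma\in\Gamma$ we have
\begin{equation}\label{eq:equiv}
\delta_{\gamma w}\{\gamma r,\gamma s\}=\delta_w\{r,s\},\qquad q_{\gamma w}|_{-2}\gamma=q_w.
\end{equation}

Put $\kappa=(-1)^{n/2}\binom n{n/2}$, and let $f_w$ be the principal part of $\kappa^{-1}q_w^{-k/2}$ at $w$. The matrix $g=\left(\begin{smallmatrix}1&-w\\1&-\overline w\end{smallmatrix}\right)$ sends $w$ to $0$ and satisfies $z|_{-2}g=q_w$. Since $\Res_0(z^{-k/2})=\kappa T^{n/2}$, formula \eqref{eq:change} gives
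\begin{equation}\label{eq:res}
\Res_w(f_w)=q_w(T)^{n/2}.
\end{equation}

\begin{definition}\label{def:RM}
An \emph{RM-divisor} $\cD$ is a finite $\C_p$-linear combination of $\Gamma$-orbits of RM-points. It is \emph{inert} if these points are inert. Writing $\cD(w)$ for the coefficient of the orbit of $w$, put
\[
\Div_{k,\cD}\{r,s\}=\sum_w\cD(w)\,\delta_w\{r,s\}\,(w)\otimes q_w(T)^{n/2}.
\]
\end{definition}

Coefficients in $\C_p$ must be allowed in the classification, because $\MS^\Gamma(\cM(k))$ is a $\C_p$-vector space.

\begin{lemma}\label{lem:finite}
The symbol $\Div_{k,\cD}$ belongs to $\MS^\Gamma(\mathbf D^\dagger)$.
\end{lemma}

\begin{proof}
Invariance follows from \eqref{eq:equiv}. For local finiteness, chains of Farey edges reduce us to $\{r,s\}=\{0,\infty\}$. Let $\tau\in\Hp^{\leq l}$ be a root of an integral quadratic form of discriminant $\Delta>0$. If $w=\gamma^{-1}\tau$ also lies in $\Hp^{\leq l}$, then $p^l\gamma$ is integral by Lemma \ref{lem:escape}. So $w$ is a root of an integral form $ax^2+bxy+cy^2$ with $b^2-4ac=p^{4l}\Delta$. The condition $\delta_w\{0,\infty\}\neq0$ means that $ac<0$, which leaves finitely many forms.
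\end{proof}

\subsection{The classification theorem}

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item Let $J\in\MS^\Gamma(\cM(k))$. All poles of the functions $J\{r,s\}$ are RM-points, and there is an RM-divisor $\cD$ such that the principal part of $J\{r,s\}$ at each RM-point $w$ is $\cD(w)\delta_w\{r,s\}f_w$. In particular, the poles have order $k/2$, each residue $\Res_w(J\{r,s\})$ is a multiple of $q_w(T)^{n/2}$, and $\Div(J)=\Div_{k,\cD}$.
\item For every RM-divisor $\cD$ there is $J\in\MS^\Gamma(\cM(k))$ with $\Div(J)=\Div_{k,\cD}$. If $\cD$ is inert, then $J\in\MS^\Gamma(\cM(k;K))$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) For $w\in\Hp$, let $\pi_w\{r,s\}$ be the principal part of $J\{r,s\}$ at $w$, that is, its germ modulo regular germs. Suppose that the modular symbol $\pi_w$ is not zero. Consider the trivalent tree whose vertices are the Farey triangles and whose edges are the Farey edges, and call an edge \emph{active} if $\pi_w$ is non-zero on it. Active edges exist, and they have two properties.
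\begin{enumerate}
\item[(a)] No triangle has exactly one active side, since the values of $\pi_w$ around a triangle add up to zero.
\item[(b)] The active edges form finitely many orbits under the stabilizer $G_w$ of $w$ in $\SL_2(\Z)$. Indeed, $(\gamma0,\gamma\infty)$ is active exactly when $\gamma^{-1}w$ is a pole of $J\{0,\infty\}$. The orbit $\SL_2(\Z)w$ lies in a single affinoid, so it contains finitely many such poles.
\end{enumerate}
A finite forest with an edge has a leaf, so by (a) there are infinitely many active edges. By (b), the group $G_w$ is infinite. As $w\notin\Q$, it follows that $w$ is quadratic over $\Q$. It is real because imaginary quadratic points have finite stabilizers.

The Farey edges crossed by $(w,\overline w)$ form a $G_w$-stable line $L$ in the tree, the river. By (b), the active edges lie within a bounded distance of $L$. They all lie on $L$, since otherwise one at maximal distance would contradict (a). Both $\pi_w$ and $\delta_w$ add up to zero around each triangle on $L$, so $\pi_w/\delta_w$ takes the same value $\eta_w$ on all edges of $L$. Therefore
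\[
\pi_w\{r,s\}=\delta_w\{r,s\}\,\eta_w
\]
on all Farey edges, and hence for all $r,s$. Invariance of $J$ gives $\eta_{\gamma w}|\gamma=\eta_w$ for $\gamma\in\Gamma$.

An element $\gamma\neq\pm1$ of $G_w$ is hyperbolic, so it multiplies the coordinate $u=(z-w)/(z-\overline w)$ by an algebraic number $\varepsilon$ which is not a root of unity. Write $\eta_w\,(dz)^{k/2}$ as $\sum_{j\geq1}a_ju^{-j}(du)^{k/2}$ modulo regular germs. The element $\gamma$ multiplies the $j$th term by $\varepsilon^{k/2-j}$, so only $j=k/2$ can occur. Since $du/u=dz/q_w$, we obtain $\eta_w=\cD(w)f_w$ for a scalar $\cD(w)$. Put $\cD(w)=0$ when $\pi_w=0$.

By \eqref{eq:equiv}, the function $\cD$ is constant on $\Gamma$-orbits. An orbit on which it is non-zero contains a point of $\Hp^{\leq1}$. This point has an active edge, so one of its $\SL_2(\Z)$-translates is among the finitely many poles of $J\{0,\infty\}$ in $\Hp^{\leq1}$. Thus $\cD$ is supported on finitely many orbits. The last assertions follow from \eqref{eq:res}.

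\smallskip
(2) Let $E_v$ be the part of $\Div_{k,\cD}$ supported on $\nu^{-1}(v)$. By Lemma \ref{lem:finite}, $E$ is a family with values in $\mathbf D$. With $h$ as in Proposition \ref{prop:h},
\[
\deg\bigl(h(A)E\bigr)=h(A)(\deg E)=0.
\]
By Lemma \ref{lem:partial}, there is a unique family $R$ with values in $\cR$ such that $\Div(R)=h(A)E$. By Proposition \ref{prop:sum}, the sum $J=\sum_vR_v$ lies in $\MS^\Gamma(\cM(k))$.

The coefficient of a given point in $E_v\{r,s\}$ is a finitely supported function of $v$. Since $\cT$ is $(p+1)$-regular, $A$ preserves the sum of any such function. Hence
\[
\Div(J)=\sum_v\bigl(h(A)E\bigr)_v=h(1)\sum_vE_v=\Div_{k,\cD}.
\]
By (1), the poles of $J$ have order $k/2$ and lie on the orbits in $\cD$. These orbits are contained in $K$ when $\cD$ is inert.
\end{proof}

\begin{remark}
The proof also applies when $k=2$. In that case every family with values in $P_0$ vanishes, because $\Gamma_{v_i}$ contains an element exchanging $0$ and $\infty$. One takes $h=1$ and recovers the series of Darmon and Vonk.
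\end{remark}

\section{The obstruction and a limit formula}\label{sec:complements}

Write $J_{k,\cD}$ for the symbol just constructed. Any polynomial $h$ with $h(1)=1$ and $h(A)\deg E=0$ gives the same symbol. Indeed, if $h'$ is another one, then the family attached to $hh'$ is $h'(A)R$, which has the same sum as $R$, and the roles of $h$ and $h'$ are symmetric.

\subsection{The $\mathrm{ord}_p$ obstruction}
Let $\cD$ be inert. For an oriented edge $(a,b)$ of $\cT$, let $\Res_{(a,b)}(f)$ be the residue of $f(z)(T-z)^n\,dz$ on the corresponding annulus. We orient the annulus so that, for $f\in\cR$ without poles on it, this is the sum of the residues on the side of $b$.

\begin{proposition}\label{prop:obs}
Write $h(X)=1+(X-1)g(X)$, and let $\psi$ be the family $\frac1{p+1}g(A)\deg E$. Then $\Res_{(a,b)}(J_{k,\cD})=\psi_b-\psi_a$ for every oriented edge $(a,b)$.
\end{proposition}

\begin{proof}
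Let $Y$ be the set of vertices on the side of $b$, and let $\deg_Y$ be the degree of the part of a divisor that reduces to $Y$. For a family $F\in\C_p[A]E$ put
\[
\rho(F)=\sum_v\bigl(\deg_YF_v-1_Y(v)\deg F_v\bigr).
\]
The sum is finite, because the points of $F_v$ reduce to vertices at bounded distance from $v$. We have $\rho(E)=0$. Taking residues term by term in $\sum_vR_v$ gives $\rho(h(A)E)=\Res_{(a,b)}(J_{k,\cD})$. Since adjacency is symmetric,
\[
\rho(AF)-\rho(F)=\sum_v(1_Y-A1_Y)(v)\deg F_v=\frac{\deg F_b-\deg F_a}{p+1}.
\]
Now take $F=g(A)E$.
\end{proof}

The class $\mathrm{Obs}_o$ of \cite[Definition 4.2]{Has} is the obstruction to lifting the residue cocycle from functions on the edges of the tree of $K$ to functions on its vertices. The potential $\psi$ extends uniquely from $\cT$ to that tree, and the extension is equivariant by uniqueness. So $\mathrm{Obs}_o(J_{k,\cD})=0$. This is the condition which, in \cite[Lemma 4.6]{Has}, singles out the cocycle used to define the higher Green's function.

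\subsection{Summing the principal parts}
For any RM-divisor $\cD$, consider the partial sums
\[
J^{\leq N}\{r,s\}=\sum_{\ell(\nu(w))\leq N}\cD(w)\,\delta_w\{r,s\}\,f_w,
\]
where $f_w$ is regarded as a rational function vanishing at $\infty$. Our construction amounts to Richardson extrapolation of this sequence.

\begin{proposition}\label{prop:limit}
Define the numbers $c_j$ by $h\bigl(\frac{X+p/X}{p+1}\bigr)=\sum_jc_jX^j$. Then
\[
J_{k,\cD}=\lim_{N\to\infty}\sum_jc_j\,J^{\leq N+j},
\]
and the error is $O(p^{-kN/2})$ on each affinoid.
\end{proposition}

\begin{proof}
Let $\chi_N$ be the indicator function of the vertices of level at most $N$. For $N\geq1$ we have $(p+1)A\chi_N=\chi_{N+1}+p\chi_{N-1}$. So for $N$ at least the degree of $h$,
\[
\sum_v\chi_N(v)\bigl(h(A)E\bigr)_v=\sum_v\bigl(h(A)\chi_N\bigr)(v)E_v=\sum_jc_j\sum_{\ell(v)\leq N+j}E_v.
\]
By \eqref{eq:res} and the uniqueness in the proof of Lemma \ref{lem:partial}, this means that $\sum_{\ell(v)\leq N}R_v=\sum_jc_jJ^{\leq N+j}$. The error term comes from the proof of Proposition \ref{prop:sum}.
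\end{proof}

\begin{example}
If $\deg E=0$, the case called strong degree zero in \cite{Has}, we may take $h=1$, and the partial sums themselves converge.
\end{example}

\begin{example}
Let $k\in\{4,6,8,10,14\}$, so that $S_k=0$. The proof of Proposition \ref{prop:h} shows that $(p+1)^2A^2\psi=\lambda^2\psi$ at even vertices, for every family $\psi$ with values in $P_n$. Conjugating by $\mathrm{diag}(1,p)$ gives the same at odd vertices. We may therefore take $h$ proportional to $\lambda^2-(p+1)^2X^2$. For every $p$ and every RM-divisor $\cD$, this gives
\[
J_{k,\cD}=\lim_{N\to\infty}\frac{(p^k+p^{2-k})\,J^{\leq N}-J^{\leq N+2}-p^2J^{\leq N-2}}{(p^k-1)(1-p^{2-k})}.
\]
\end{example}

\end{document}
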